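\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.07in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\Oh}{\mathcal{O}}
\let\le\leqslant
\let\ge\geqslant

\title{Local edge-connectivity $k+o(k)$ suffices to link $k$ pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $k$ pairs of vertices in a graph can be joined by edge-disjoint paths whenever $k$ is large and each pair, taken by itself, is joined by $k+k^{5/6}$ edge-disjoint paths. Nothing is assumed about the rest of the graph, and the paths can be found in expected polynomial time. Connectivity $k$ is necessary, so this determines the threshold asymptotically.

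The question goes back to work of Okamura and of Hirata, Kubota, and Saito from 1984. It is the local version of Thomassen's weak linkage conjecture. The best earlier bounds that we know of are $2k-\Oh(1)$; Huck's bound of $k+2$ requires the entire graph to be highly edge-connected. Our theorem settles the asymptotic form of the local conjecture. Its exact form remains open.
\end{abstract}

\section{Introduction}

Menger's Theorem tells us when two vertices are joined by $k$ edge-disjoint paths. The situation is very different if each path has its own prescribed ends. Given pairs $(s_1,t_1),\ldots,(s_k,t_k)$ of vertices of a graph $G$, a \emph{linkage} is a collection of pairwise edge-disjoint paths $P_1,\ldots,P_k$ in which $P_i$ joins $s_i$ to $t_i$. The vertices in the pairs are called \emph{terminals}. Deciding whether a linkage exists takes polynomial time for fixed $k$ \cite{RS}, but it is NP-complete in general \cite{EIS}. So it is natural to ask how much connectivity guarantees one.

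Thomassen \cite{Thomassen} conjectured in 1980 that a linkage exists whenever $G$ is $k$-edge-connected and $k$ is odd, or $G$ is $(k+1)$-edge-connected and $k$ is even. Both values would be best possible. Huck \cite{Huck} came within one of this conjecture, proving that edge-connectivity $k+1$ suffices for odd $k$ and that $k+2$ suffices for even $k$.

These hypotheses constrain every cut of $G$, including the cuts which no path needs to cross. A closer analog of Menger's Theorem would only constrain the cuts which separate one of the pairs. Let $\lambda_G(u,v)$ denote the \emph{local edge-connectivity} of $u$ and $v$, that is, the maximum number of edge-disjoint paths between them. Let $\ell(k)$ be the least integer such that, in every graph $G$, any $k$ pairs with $\lambda_G(s_i,t_i)\ge \ell(k)$ for all $i$ have a linkage. Repeating one pair $k$ times shows that $\ell(k)\ge k$. The following strengthening of Thomassen's conjecture goes back to work of Okamura \cite{Okamura84} and of Hirata, Kubota, and Saito \cite{HKS}.

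\begin{conjecture}\label{conj:local}
We have $\ell(k)=k$ when $k$ is odd and $\ell(k)=k+1$ when $k$ is even.
\end{conjecture}

Okamura \cite{Okamura87} proved that, for odd $k$, local edge-connectivity $k$ suffices when there are at most six distinct terminals. With no restriction on the terminals, the best bounds that we know of are $\ell(k)\le 2k-\Oh(1)$. They come from theorems of Mader \cite{Mader85} and Okamura \cite{Okamura84} on removing one path at a time while losing at most two from the connectivity.

\subsection*{Main theorem}

We remove the factor of two.

\begin{theorem}\label{thm:main}
There is an integer $k_0$ such that the following holds for every $k\ge k_0$. If $(s_1,t_1),\ldots,(s_k,t_k)$ are pairs of vertices of a graph $G$ and
\[
\lambda_G(s_i,t_i)\ge k+k^{5/6}\qquad\text{for every } i,
\]
then these pairs have a linkage. Moreover, one can be found in expected polynomial time.
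\end{theorem}

\noindent Thus $\ell(k)=k+o(k)$. We do not prove Conjecture~\ref{conj:local} exactly. However, applying Theorem~\ref{thm:main} with $\lfloor k-k^{5/6}\rfloor$ in place of $k$ shows that the conjectured hypothesis is enough to link almost all of the pairs, and that the pairs to be linked can be chosen freely.

\begin{corollary}
If $k$ is sufficiently large and $\lambda_G(s_i,t_i)\ge k$ for $i=1,\ldots,k$, then any $\lfloor k-k^{5/6}\rfloor$ of these pairs have a linkage.
\end{corollary}

\subsection*{Vertices of small degree}

The local problem is harder than the global one because the non-terminals may have small odd degree. Consider the complete bipartite graph $K_{3,\lambda}$, with the three vertices on one side as terminals. Any two terminals have local edge-connectivity $\lambda$. Yet two standard tools fail on this graph.

The first tool is splitting off \cite{Mader78}, which is normally used to remove the non-terminals. Each non-terminal of $K_{3,\lambda}$ yields at most one edge between terminals, so removing them all leaves connectivity at most $2\lambda/3$. The second tool is random sampling \cite{Karger99}, which Rao and Zhou \cite{RZ} used to obtain a polylogarithmic approximation for edge-disjoint paths in graphs of large global edge-connectivity. If we keep each edge of $K_{3,\lambda}$ with probability $p$, then the expected connectivity between two terminals is at most $2p^2\lambda$, instead of $p\lambda$. We cannot afford either loss.

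\section{Finding the linkage}

Here we sketch the proof and say where its ingredients come from.

Consider a group of $m$ of the pairs, and a subgraph in which each of these pairs has local edge-connectivity at least $m$. Menger's Theorem gives $m$ edge-disjoint paths from the sources $s_i$ of the group to its sinks $t_i$, but these paths may match the sources to the wrong sinks. Now suppose that each source of the group also has two private paths to a common vertex, which we call a \emph{hub}. Then any permutation can be repaired. We travel from $s_i$ to the hub, then out to the source which was matched to $t_i$, and then on to $t_i$. So we have two tasks. We must share out the connectivity of $G$ among the groups with almost no waste, and we must build the paths to the hubs from a negligible share.

\subsection*{Pieces and colors}

For the first task we use a theorem of Chekuri and Korula \cite{CK}, which extends one of Hind and Oellermann \cite{HO}. It breaks $G$ into connected \emph{pieces} which still witness the connectivity between the terminals. In $K_{3,\lambda}$, the pieces are the stars at the non-terminals. We then color whole pieces at random. Cheriyan and Salavatipour \cite{CS} used such a coloring to pack Steiner trees, losing a logarithmic factor.

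We show that this factor disappears when colors are combined. A small cut in a union of colors must be very small in one of them. Once that color is revealed, few partitions of the terminals remain possible, by the tree argument which Karger \cite{Karger00} used to count small cuts. The other colors are still random, and so we can take a union bound over these partitions.

\subsection*{Hubs}

For the second task we reserve a few colors, each of which contains a tree through all of the terminals. We cut these trees into blocks, as is common in routing algorithms \cite{CKS}, and we choose a small set of hubs which meets every block. Similar hitting sets appear in Kleinberg's work on detecting cuts \cite{Kleinberg}. This sends each source to a hub. Doing it twice gives two paths from each source, although they usually end at different hubs. We bring them together using a decomposition into short cycles, as in \cite{CGPSSW}.

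\subsection*{Small cuts}

Both steps need some connectivity between terminals from different pairs. We arrange this by induction, contracting one side of a small cut. Lau \cite{Lau} used an induction of this general kind to pass from Steiner trees to Steiner forests. For us the important point is that the contraction costs no connectivity, so it can be repeated any number of times. When it no longer applies, deleting fewer than sixteen small cuts finishes the reduction.

\section{Preliminaries}

Graphs are finite and may have parallel edges. We discard any loops created by identifying vertices, and we allow a path to have just one vertex. For $X\subseteq V(G)$, we write $\delta_G(X)$, or simply $\delta(X)$, for the set of edges with exactly one end in $X$. The graph $G/X$ is obtained by identifying $X$ to one vertex. We write $[n]$ for $\{1,\ldots,n\}$.

An \emph{instance} is a graph with a list of pairs $(s_i,t_i)$ of distinct vertices. A vertex may be in several pairs, and pairs may be repeated. We write $T$ for the set of terminals. A set \emph{contains} a pair if it includes both of its vertices, and \emph{separates} the pair if it includes exactly one. To find a linkage, it is enough to find pairwise edge-disjoint connected subgraphs, one containing each pair.

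We use the following form of the Chernoff bound. If $Z$ is a binomial random variable with mean $E$ and $0\le m\le E$, then
\begin{equation}\label{eq:chernoff}
\Pr(Z\le m)\le \exp\bigl(-(E-m)^2/(2E)\bigr).
\end{equation}
The right side decreases as $E$ increases.

\subsection*{Pieces}

Let $L$ be a graph and $W\subseteq V(L)$. For distinct $u,v\in W$, the \emph{element-connectivity} of $u$ and $v$ is the maximum number of paths between them which pairwise share no edge and no vertex outside of $W$.

\begin{theorem}[Chekuri and Korula \cite{CK}]\label{thm:CK}
Let $L$ be a graph, let $W\subseteq V(L)$, and let $e$ be an edge with no end in $W$. Then either deleting $e$ preserves the element-connectivity of every two vertices of $W$, or contracting $e$ does.
\end{theorem}

We need a consequence for edge-connectivity. Given $A\subseteq W$, we say that a subgraph \emph{crosses} $A$ if it has a vertex in $A$ and a vertex in $W\setminus A$.

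\begin{lemma}\label{lem:pieces}
Given a graph $G$ and $W\subseteq V(G)$, we can find in polynomial time a collection of pairwise edge-disjoint connected subgraphs of $G$, each with at least one edge, with the following property. For all $A\subseteq W$, $u\in A$, and $v\in W\setminus A$, at least $\lambda_G(u,v)$ of these subgraphs cross $A$.
\end{lemma}
\begin{proof}
Form a graph $L$ with vertex set $W\cup E(G)$. Join $e\in E(G)$ to each of its ends in $W$, and join two elements of $E(G)$ if they have a common end outside of $W$. Edge-disjoint paths of $G$ between $u,v\in W$ give paths of $L$ which share no vertex outside of $W$. They share no edge either, since $W$ is independent in $L$. So the element-connectivity of $u$ and $v$ in $L$ is at least $\lambda_G(u,v)$.

Apply Theorem~\ref{thm:CK} until every edge has an end in $W$. Maximum flow computations tell us which operation to use at each step. The resulting graph $L'$ is bipartite, with $W$ as one side. Each vertex $q$ on the other side corresponds to the edge set of a connected subgraph of $G$, and this subgraph includes every neighbor of $q$ in $L'$. These subgraphs are pairwise edge-disjoint. Every path of $L'$ from $u\in A$ to $v\in W\setminus A$ has a vertex outside of $W$ with a neighbor in $A$ and a neighbor in $W\setminus A$. Hence there are at least $\lambda_G(u,v)$ such vertices.
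\end{proof}

We call these subgraphs the \emph{pieces} for $W$. Since pieces are connected, a piece which crosses $A$ has an edge in $\delta(Y)$ for every $Y\subseteq V(G)$ with $Y\cap W=A$.

\section{Reducing to the connected case}

For a positive integer $k$, let $\mu(k)=\lceil k^{0.83}\rceil$. This section derives Theorem~\ref{thm:main} from the following proposition, in which all of the terminals are moderately well connected to each other. The proposition is proved in Sections~\ref{sec:colors} to~\ref{sec:complete}, which do not use any result of this section.

\begin{proposition}\label{prop:connected}
Let $k$ be sufficiently large. Consider an instance with at most $k$ pairs such that
\begin{enumerate}[label=(\roman*)]
\item $\lambda_G(s_i,t_i)\ge k+\mu(k)$ for every $i$, and
\item $\lambda_G(u,v)\ge\mu(k)$ for all distinct $u,v\in T$.
\end{enumerate}
Then a linkage exists and can be found in expected polynomial time.
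\end{proposition}

First we show how to dispose of a few pairs which lie behind a small cut.

\begin{lemma}\label{lem:contract}
Let $k$ be sufficiently large, and let $a=\lfloor k/16\rfloor$. Consider an instance in which $\lambda_G(s_i,t_i)>k$ for every $i$. Let $X_0\subseteq V(G)$ satisfy $|\delta(X_0)|\le a$ and contain at least one and at most $a$ pairs. Then we can find in polynomial time a set $X\subseteq X_0$ such that
\begin{enumerate}[label=(\roman*)]
\item $X$ contains at least one pair and separates no pair, and
\item any linkage in $G/X$ of the pairs outside of $X$ can be turned into a linkage of all of the pairs in $G$, in expected polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
Begin with $X=X_0$, and write $T_X=T\cap X$. We replace $X$ by a set $Y\subseteq X$ whenever
\begin{itemize}
\item $\emptyset\ne Y\cap T\ne T_X$ and $|\delta(Y)|\le k$, or
\item $Y\cap T=T_X$ and $|\delta(Y)|<|\delta(X)|$.
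\end{itemize}
Such a set can be found by minimum cut computations, and each replacement makes $X$ smaller. At the end, $T_X$ is non-empty and $d=|\delta(X)|$ is at most $k$. Thus $X$ separates no pair, and (i) holds.

Obtain $G_X$ from $G$ by identifying $V(G)\setminus X$ to a vertex $z$. (If $X=V(G)$, add $z$ as an isolated vertex.) Since no replacement is possible, Menger's Theorem gives
\[
\lambda_{G_X}(u,v)>k\qquad\text{and}\qquad\lambda_{G_X}(u,z)=d
\]
for all distinct $u,v\in T_X$. Apply Lemma~\ref{lem:pieces} to $G_X$ and $T_X\cup\{z\}$.

At least $d$ pieces cross $\{z\}$, and $z$ has degree $d$. So exactly $d$ pieces include $z$, and each of them has exactly one edge at $z$ and at least one vertex in $T_X$. For $e\in\delta(X)$, let $Q_e$ be the piece containing $e$, and choose a vertex $u_e\in T_X$ of $Q_e$. The graph $Q_e-z$ is a connected subgraph of $G[X]$.

\begin{claim}\label{clm:inside}
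For each partition of $T_X$ into non-empty sets $A$ and $B$, at least $k/2$ pieces meet both $A$ and $B$.
\end{claim}
\begin{proof}
Suppose that $r$ pieces meet both sets. More than $k$ pieces cross $A$, and more than $k$ cross $B$. A piece which does not meet both sets crosses at most one of them, and it crosses neither unless it includes $z$. So $2r+d>2k$. The claim follows since $d\le k$.
\end{proof}

Now consider a linkage in $G/X$ of the pairs outside of $X$. Call one of its paths \emph{broken} if it uses the vertex obtained from $X$. A broken path uses exactly two edges $e,f\in\delta(X)$, and we associate with it the pair $(u_e,u_f)$. We form a new list consisting of these pairs and the original pairs contained in $X$.

Each entry of the new list comes from a different original pair. Either that pair is contained in $X_0$, or it lies outside of $X_0$ and its path uses at least two edges of $\delta(X_0)$. Therefore the list has at most $a+a/2$ entries. Set $q=2a$, so that the list has at most $q$ entries and $q\le k/8$.

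Set aside the pieces $Q_e$ for which $e$ is on a broken path. There are at most $2q$ of them. Let $H$ be the graph on $X$ formed by all other pieces, with $z$ deleted. By Claim~\ref{clm:inside}, any distinct $u,v\in T_X$ satisfy
\[
\lambda_H(u,v)\ge k/2-2q\ge 2q\ge q+\mu(q).
\]
Since $q$ is large when $k$ is, Proposition~\ref{prop:connected} with $q$ in place of $k$ gives a linkage of the new list in $H$. (If $u_e=u_f$, we use a one-vertex path.) This links the pairs contained in $X$. We mend a broken path through $e$ and $f$ by adding $Q_e-z$, $Q_f-z$, and the path which was found for $(u_e,u_f)$. The resulting subgraphs of $G$ are connected and pairwise edge-disjoint, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sufficiently large $k$, and write $\mu=\mu(k)$. We may assume that $16\mu\le k^{5/6}\le\lfloor k/16\rfloor$. We prove that every instance with at most $k$ pairs, each of local edge-connectivity at least $k+k^{5/6}$, has a linkage. The proof is by induction on the number of pairs, with $k$ fixed. There is nothing to prove if there are no pairs.

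Begin with the partition of $V(G)$ which has one part. Suppose that for some part $U$, the graph $G[U]$ has a cut with fewer than $\mu$ edges and with a terminal on each side. Then we split $U$ along this cut. We repeat this until no split is possible or there are sixteen parts. Every part includes a terminal, and fewer than $15\mu$ edges join different parts. In particular, no part separates a pair.

Suppose first that there are sixteen parts. Then some part $X_0$ contains at least one and at most $\lfloor k/16\rfloor$ pairs. Also $|\delta(X_0)|\le\lfloor k/16\rfloor$. Let $X$ be the set from Lemma~\ref{lem:contract}. Identifying $X$ to one vertex does not decrease the local edge-connectivity of any pair outside of $X$. So these pairs have a linkage in $G/X$ by induction, and the lemma gives a linkage in $G$.

Otherwise no split is possible. Then for each part $U$, any two terminals in $U$ have local edge-connectivity at least $\mu$ in $G[U]$. Each pair contained in $U$ has local edge-connectivity at least $k+k^{5/6}-15\mu\ge k+\mu$ in $G[U]$. We finish by applying Proposition~\ref{prop:connected} to each part.

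The recursion has depth at most $k$, each level makes at most one recursive call, and the other work at each level takes expected polynomial time.
\end{proof}

\section{Sharing out the connectivity}\label{sec:colors}

Until the end of Section~\ref{sec:complete}, we fix an instance which satisfies the hypotheses of Proposition~\ref{prop:connected}. We index its pairs by $[n]$, where $1\le n\le k$. Thus $2\le|T|\le 2k$. We assume throughout that $k$ is sufficiently large, and we set
\[
\mu=\lceil k^{0.83}\rceil,\qquad \Lambda=k+\mu,\qquad N=\lceil k^{0.82}\rceil,\qquad M=\lceil k^{0.62}\rceil,\qquad D=k^{0.44}.
\]
There will be $N$ colors, and each group will have at most $M$ pairs. A group of $m$ pairs will receive
\[
c(m)=\left\lceil \frac{(m+D)N}{\Lambda}\right\rceil+1
\]
colors. This is its proportional share with a small surplus. The next proposition says that this many colors are enough.

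\begin{proposition}\label{prop:colors}
We can find in expected polynomial time pairwise edge-disjoint spanning subgraphs $G_1,\ldots,G_N$ of $G$ such that
\begin{enumerate}[label=(\roman*)]
\item for each $j\in[N]$, all of the terminals are in one component of $G_j$, and
\item for each $m\in[M]$ and each interval $I\subseteq[N]$ of size $c(m)$, the graph $G_I=\bigcup_{j\in I}G_j$ satisfies $\lambda_{G_I}(s_i,t_i)\ge m$ for every $i\in[n]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:pieces} to $G$ and $T$. Every non-empty proper subset of $T$ is crossed by at least $\mu$ pieces. If the subset separates a pair, then it is crossed by at least $\Lambda$ pieces. Color the pieces independently and uniformly from $[N]$, and let $G_j$ consist of $V(G)$ and the edges of the pieces of color $j$. We show that (i) and (ii) hold with probability $1-o(1)$ as $k\to\infty$. This suffices, since both conditions can be checked in polynomial time.

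\begin{claim}\label{clm:connected}
Condition (i) holds with probability $1-o(1)$.
\end{claim}
\begin{proof}
Let $r=\lceil\log_2(2k)\rceil$. Consider selecting pieces in $r$ independent rounds, where in each round each piece is selected independently with probability $1/(rN)$. Overall, each piece is selected independently with probability at most $1/N$. So the probability that a fixed color fails to connect the terminals is at most the probability that the selected pieces fail to do so.

Before each round, partition $T$ into classes according to the components formed by the pieces selected so far. If there are at least two classes, then each class is crossed by at least $\mu$ pieces. The probability that none of these is selected in the round is at most $\exp(-\mu/(rN))$. If this happens to no class, then each class merges with another, and the number of classes is at least halved. After $r$ such rounds there is only one class. Hence (i) fails with probability at most
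\[
N\cdot r\cdot 2k\cdot\exp\bigl(-\mu/(rN)\bigr).
\]
This is $o(1)$ since $\mu/(rN)=\Omega(k^{0.01}/\log k)$.
\end{proof}

Let $b=\lfloor\Lambda/N\rfloor$, so that $b=\Oh(k^{0.18})$. Call a set $A\subseteq T$ \emph{$j$-cheap} if there is a set $Y\subseteq V(G)$ with $Y\cap T=A$ and $|\delta_{G_j}(Y)|\le b$. This property depends only on $G_j$.

\begin{claim}\label{clm:count}
If all of the terminals are in one component of $G_j$, then there are at most $2(4k)^b$ sets which are $j$-cheap.
\end{claim}
\begin{proof}
Let $F$ be a minimal tree in $G_j$ which includes $T$. Its leaves are terminals, so it has fewer than $|T|$ vertices of degree at least three. These vertices and the terminals cut $F$ into fewer than $4k$ edge-disjoint paths, which we call \emph{segments}. The set $Y\cap T$ is determined by whether one fixed terminal is in $Y$, and by which segments have an odd number of edges in $\delta_{G_j}(Y)$. If $|\delta_{G_j}(Y)|\le b$, then there are at most $b$ such segments. The number of ways to choose them is at most $(4k)^b$.
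\end{proof}

Let $m\in[M]$, let $I\subseteq[N]$ be an interval of size $c(m)$, and let $j\in I$. We call the triple $(m,I,j)$ \emph{bad} if all of the terminals are in one component of $G_j$, and there is a $j$-cheap set which separates a pair and is crossed by fewer than $m$ pieces with colors in $I$.

\begin{claim}\label{clm:bad}
With probability $1-o(1)$, no triple is bad.
\end{claim}
\begin{proof}
Fix a triple $(m,I,j)$, and condition on the set of pieces of color $j$. This determines $G_j$ and the $j$-cheap sets. We may assume that $G_j$ connects the terminals. The other pieces are now colored independently and uniformly from $[N]\setminus\{j\}$.

Let $A$ be a $j$-cheap set which separates a pair. At most $b$ pieces of color $j$ cross $A$, since each has an edge in the cut which shows that $A$ is $j$-cheap. So at least $\Lambda-b$ other pieces cross $A$. Each of these receives a color in $I$ with probability
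\[
\frac{c(m)-1}{N-1}\ge\frac{m+D}{\Lambda}.
\]
The number which do is a binomial random variable with mean at least
\[
(1-b/\Lambda)(m+D)\ge(1-1/N)(m+D)\ge m+D/2,
\]
where we use $m+D\le N$ and $D\ge 2$. By \eqref{eq:chernoff}, the probability that this number is less than $m$ is at most
\[
\exp\left(-\frac{D^2}{8m+4D}\right)\le\exp\left(-\frac{D^2}{12M}\right)\le\exp\bigl(-k^{0.26}/24\bigr).
\]
There are at most $MN^2$ triples. So, by Claim~\ref{clm:count}, the probability that some triple is bad is at most
\[
MN^2\cdot 2(4k)^b\cdot\exp\bigl(-k^{0.26}/24\bigr)=\exp\bigl(\Oh(k^{0.18}\log k)-k^{0.26}/24\bigr)=o(1).\qedhere
\]
\end{proof}

Suppose now that (i) holds and no triple is bad. If (ii) fails for $m$ and $I$, then by Menger's Theorem there is a set $Y\subseteq V(G)$ which separates a pair and has $|\delta_{G_I}(Y)|<m$. Since $m/c(m)<\Lambda/N$, some $j\in I$ satisfies $|\delta_{G_j}(Y)|\le b$. Thus $A=Y\cap T$ is $j$-cheap. As $(m,I,j)$ is not bad, at least $m$ pieces with colors in $I$ cross $A$. Each of them has an edge in $\delta_{G_I}(Y)$, a contradiction. The proposition follows from Claims~\ref{clm:connected} and~\ref{clm:bad}.
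\end{proof}

\section{Routing the sources to hubs}\label{sec:hubs}

A \emph{terminal tree} is a tree in $G$ which includes every terminal. We now use a small supply of edge-disjoint terminal trees to connect the sources to hubs. Several sources may be the same vertex, so we work with their indices.

We begin with a standard way of cutting up a tree.

\begin{lemma}\label{lem:blocks}
Let $F$ be a terminal tree, let $w\ge 2$ be an integer, and let $J\subseteq[n]$ satisfy $|J|\ge w$. Then we can find at least $|J|/(3w)$ pairwise disjoint subsets $B$ of $J$, each of size at least $w$, and pairwise edge-disjoint subtrees $F_B$ of $F$, such that $F_B$ includes $s_i$ for every $i\in B$.
\end{lemma}
\begin{proof}
Root $F$ at any vertex, and for each $i\in J$ attach a new marked leaf to $s_i$. While at least $w$ marked leaves remain, choose a lowest vertex $v$ with at least $w$ marked leaves below it. Each branch below $v$ has fewer than $w$ marked leaves. So some collection of these branches has at least $w$ and fewer than $2w$ marked leaves in total. Let $B$ be the corresponding set of indices, and let $F_B$ be the part of $F$ formed by $v$ and these branches. Delete the branches, keeping $v$.

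If this produces $p$ sets, then $p\ge1$ and $|J|<2pw+w\le 3pw$.
\end{proof}

We call the sets $B$ \emph{blocks}. Next we find one path from each source.

\begin{lemma}\label{lem:onePath}
Given $J\subseteq[n]$ and $\lfloor k^{0.635}\rfloor$ pairwise edge-disjoint terminal trees, we can find a set $Z\subseteq T$ with $|Z|\le k^{0.375}$ and pairwise edge-disjoint paths $(Q_i:i\in J)$ in the union of the trees such that $Q_i$ joins $s_i$ to a vertex of $Z$.
\end{lemma}
\begin{proof}
Let $w=\lceil k^{0.63}\rceil$. We assign a subtree to each index. While at least $w$ indices are unassigned, apply Lemma~\ref{lem:blocks} to these indices and an unused tree. For each block $B$, assign $F_B$ to one index in $B$. This assigns at least a $1/(3w)$ fraction of the unassigned indices, so it happens at most $\lceil 3w\ln k\rceil$ times. Afterwards, assign a whole unused tree to each remaining index. We use at most $\lceil 3w\ln k\rceil+w\le\lfloor k^{0.635}\rfloor$ trees, and the assigned subtrees are pairwise edge-disjoint.

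In total we have formed at most $k$ blocks, and each is a subset of $[k]$ of size at least $w$. By averaging, for any collection of these blocks there is an index which lies in at least a $w/k$ fraction of them. So we can greedily find a set of at most $(k/w)\ln k+1$ indices which meets every block. Let $Z$ consist of the corresponding sources and one arbitrary terminal. Then $|Z|\le k^{0.375}$. The subtree assigned to $i$ includes both $s_i$ and a vertex of $Z$, and we take $Q_i$ inside it.
\end{proof}

The main result of this section gives two paths from each source to the same hub.

\begin{proposition}\label{prop:hubs}
Given $\lceil k^{0.64}\rceil$ pairwise edge-disjoint terminal trees, we can find in polynomial time vertices $z_1,\ldots,z_n$ and paths $P_1,P_1',\ldots,P_n,P_n'$ in the union of the trees such that
\begin{enumerate}[label=(\roman*)]
\item the $2n$ paths are pairwise edge-disjoint,
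\item both $P_i$ and $P_i'$ join $s_i$ to $z_i$, and
\item at most $k^{0.38}$ distinct vertices occur among $z_1,\ldots,z_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $h=k^{0.375}$. We work in rounds, using new trees in each round. Let $J$ be the set of indices whose two paths have not yet been found. If $|J|\le 8h$, then we finish by setting $z_i=s_i$ and taking one-vertex paths for each $i\in J$.

Otherwise, apply Lemma~\ref{lem:onePath} to $J$ twice, with disjoint collections of unused trees. We obtain sets $Z$ and $Z'$ of size at most $h$, and pairwise edge-disjoint paths $Q_i$ and $Q_i'$ for $i\in J$. Say that $Q_i$ joins $s_i$ to $y_i\in Z$, and $Q_i'$ joins $s_i$ to $y_i'\in Z'$. Form a bipartite graph $K$ on disjoint copies of $Z$ and $Z'$, with one edge named $i$ between $y_i$ and $y_i'$ for each $i\in J$.

A graph with $v\ge1$ vertices and at least $2v$ edges has a subgraph of minimum degree at least three. Breadth-first search in that subgraph finds a cycle of length at most $2\log_2v+2$, where two parallel edges count as a cycle. The graph $K$ has at most $2h$ vertices, and $2\log_2(2h)+2\le\log_2k$. So we can remove edge-disjoint cycles of length at most $\log_2k$ from $K$ until fewer than $4h$ edges remain. Since $|J|>8h$, we remove at least $|J|/(2\log_2k)$ cycles.

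For each of these cycles $C$, choose one edge $i$ of $C$, and set $z_i=y_i$ and $P_i=Q_i$. The other edges of $C$ form a path from $y_i'$ to $y_i$ in $K$. Hence
\[
Q_i'\ \cup\bigcup_{j\in E(C)\setminus\{i\}}(Q_j\cup Q_j')
\]
is a connected subgraph of $G$ which includes $s_i$ and $z_i$. Let $P_i'$ be a path between them in this subgraph. The paths chosen in this round are pairwise edge-disjoint because the cycles are. All other indices of $J$ go on to the next round.

Each round completes at least a $1/(2\log_2k)$ fraction of $J$, so there are $\Oh(\log^2k)$ rounds. They use $\Oh(k^{0.635}\log^2k)$ trees in total, which is fewer than we were given. The number of distinct vertices $z_i$ is $\Oh(h\log^2k)+8h$, which is at most $k^{0.38}$. Every step takes polynomial time.
\end{proof}

\section{Completing the connected case}\label{sec:complete}

It remains to combine the colors with the hubs. This also completes the proof of Theorem~\ref{thm:main}.

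\begin{proof}[Proof of Proposition~\ref{prop:connected}]
Let $G_1,\ldots,G_N$ be given by Proposition~\ref{prop:colors}, and let $\rho=\lceil k^{0.64}\rceil$. Choose a terminal tree in each of $G_1,\ldots,G_\rho$. Apply Proposition~\ref{prop:hubs} to these trees to obtain vertices $z_i$ and paths $P_i$ and $P_i'$.

Partition $[n]$ into non-empty groups $J_1,\ldots,J_\gamma$ of size at most $M$ such that $z_i$ is constant on each group. We can do this with
\[
\gamma\le k^{0.38}+k/M\le 2k^{0.38}.
\]
Write $m_g=|J_g|$. Since $\Lambda/N=\Oh(k^{0.18})$, we have
\[
\frac{\Lambda}{N}\Bigl(\rho+\sum_{g=1}^{\gamma}c(m_g)\Bigr)\le k+\gamma D+(\rho+2\gamma)\frac{\Lambda}{N}=k+\Oh(k^{0.82})\le\Lambda.
\]
Thus $\rho+\sum_g c(m_g)\le N$. So there are pairwise disjoint intervals $I_1,\ldots,I_\gamma\subseteq[N]\setminus[\rho]$ with $|I_g|=c(m_g)$.

Fix a group $J_g$, and let $H=G_{I_g}$. We claim that every $Y\subseteq V(G)$ satisfies
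\[
\bigl|\{i\in J_g:s_i\in Y\}\bigr|-\bigl|\{i\in J_g:t_i\in Y\}\bigr|\le|\delta_H(Y)|.
\]
The left side is at most $m_g$. If it is positive, then $Y$ separates a pair, and the right side is at least $m_g$ by Proposition~\ref{prop:colors}(ii). This proves the claim.

Add two new vertices $s$ and $t$ to $H$, and add edges $ss_i$ and $t_it$ for each $i\in J_g$. By the claim, every cut between $s$ and $t$ has at least $m_g$ edges. Menger's Theorem therefore gives a permutation $\sigma$ of $J_g$ and pairwise edge-disjoint paths $(R_i:i\in J_g)$ in $H$ such that $R_i$ joins $s_{\sigma(i)}$ to $t_i$. Doing this for each group defines a permutation $\sigma$ of $[n]$ with $z_{\sigma(i)}=z_i$ for every $i$.

For $i\in[n]$, consider the subgraph
\[
P_i\cup P'_{\sigma(i)}\cup R_i.
\]
Its three paths lead from $s_i$ to $z_i$, from $z_i$ to $s_{\sigma(i)}$, and from $s_{\sigma(i)}$ to $t_i$. So it is connected and contains the pair $(s_i,t_i)$. Since $\sigma$ is a permutation, each of the paths $P_j$, $P_j'$, and $R_j$ is used for exactly one pair. These paths are pairwise edge-disjoint because the sets of colors $[\rho],I_1,\ldots,I_\gamma$ are pairwise disjoint. Thus we have a linkage, and we have found it in expected polynomial time.
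\end{proof}

\section{Conclusion}

We have shown that $k\le\ell(k)\le k+k^{5/6}$ for all sufficiently large $k$. We have not optimized the exponent, and the constant $k_0$ given by our proof is very large.

A proof of Conjecture~\ref{conj:local} itself would also prove Thomassen's conjecture. Our method cannot reach it as it stands, since the reserved trees use edges of every cut which separates two terminals. A natural intermediate question is whether $\ell(k)\le k+C$ for an absolute constant $C$, as Huck's theorem gives in the global setting.

One can also ask about pairs with different connectivities. If each pair spreads one unit of flow evenly over $\lambda_G(s_i,t_i)$ edge-disjoint paths, then no edge carries more than $\sum_i 1/\lambda_G(s_i,t_i)$. Theorem~\ref{thm:main} says that, when these connectivities are large and equal, a linkage exists as soon as this sum is slightly less than one. We do not know whether the same holds when the connectivities are large but otherwise arbitrary.

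\end{document}
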